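\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathrm L}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\newtheorem*{rmq}{Remark}

\title{Topological bounded normal generation beyond hyperfiniteness}
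\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that quasi-cocycles obstruct topological bounded normal generation for derived $\LL^1$ full groups, and that they are the only obstruction for stable ergodic graphings. The property fails for free ergodic actions of non-abelian free groups, and holds for free mixing actions of $\SL_N(\Z)$, $N\geq3$. We also show that it does not imply its strong version. This answers two questions of Dowerk and Le Maître.
\end{abstract}

\section{Introduction}

In a simple group, every element is a product of conjugates of a given nontrivial element and of its inverse. A bound on the number of factors says much more than simplicity. Such bounds are known for instance for finite simple groups \cite{LS} and for projective unitary groups of II$_1$ factors \cite{DT}. In a topological group one can settle for approximations: the group has \emph{topological bounded normal generation} (TBNG) when, for each nontrivial element, the products of some fixed number of these conjugates are dense.

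Dowerk and Le Maître \cite{DLM} showed that a Polish group with TBNG need not be simple. Their examples are the derived $\LL^1$ full groups $[\Phi]_1'$ introduced in \cite{LM18}, and their main theorem states that $[\Phi]_1'$ has TBNG whenever the graphing $\Phi$ is ergodic and hyperfinite. The proof relies on a dense locally finite subgroup, and they asked whether hyperfiniteness can be removed. As far as we know, the question had remained open. We show that the assumption cannot be removed, but that TBNG holds for large families of non-hyperfinite graphings.

The obstruction comes from \emph{quasi-cocycles}. These are real functions on the equivalence relation $\RR_\Phi$ which are dominated by the graph metric and satisfy the cocycle identity up to a bounded error. A quasi-cocycle is \emph{trivial} if it is at bounded distance from a cocycle. Our main result is that nothing else obstructs TBNG when $\RR_\Phi$ is \emph{stable} in the sense of Jones and Schmidt \cite{JS}, that is, when it has the ergodic hyperfinite relation as a direct factor. Precise definitions are given below.

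\begin{thmi}[see Thm.~\ref{thm:stable}]\label{A}
For an ergodic graphing $\Phi$, consider the following conditions:
\begin{enumerate}[(i)]
\item $[\Phi]_1'$ has TBNG;
\item products of twelve involutions are dense in $[\Phi]_1'$;
\item every continuous homogeneous quasimorphism on $[\Phi]_1'$ is zero;
\item every quasi-cocycle of $\Phi$ is trivial.
\end{enumerate}
Each of (i) and (ii) implies (iii), which is equivalent to (iv). If $\RR_\Phi$ is stable, then all four conditions are equivalent.
\end{thmi}

Hyperfinite ergodic graphings are stable and satisfy (iv), so this contains the theorem of Dowerk and Le Maître. It also yields TBNG for free actions of groups containing any prescribed finitely generated group (Cor.~\ref{cor:wreath}). The number of conjugates of $T$ that we need is of order $1/\mu(\supp T)$, as in the hyperfinite case, and this order is optimal. In the other direction, Theorem~\ref{A} gives many counterexamples, and shows that the hyperfiniteness assumption is sharp among acyclic graphings.

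\begin{thmi}[see Cor.~\ref{cor:qm} and Thm.~\ref{thm:tree}]\label{B}
TBNG fails for the derived $\LL^1$ full group of every free ergodic action of a non-elementary hyperbolic group. For an acyclic ergodic graphing $\Phi$, the group $[\Phi]_1'$ has TBNG if and only if $\Phi$ is hyperfinite.
\end{thmi}

Our method also reaches actions of Kazhdan groups, which are never stable.

\begin{thmi}[see Thm.~\ref{thm:SL}]\label{C}
For $N\geq3$, the $\LL^1$ full group of every free mixing action of $\SL_N(\Z)$ is equal to its derived $\LL^1$ full group and has TBNG.
\end{thmi}

Finally, \cite[Question 2.7]{DLM} asks whether TBNG is equivalent to \emph{strong} TBNG, where closures are taken before multiplying. The answer is negative.

\begin{thmi}[see Thm.~\ref{thm:strong}]\label{D}
For every ergodic transformation $T$, the group $[T]_1'$ is neither perfect nor generated by involutions. It has TBNG but not strong TBNG.
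\end{thmi}

Several ideas below come from other settings. Integrating a quasimorphism along a measure-preserving transformation is due to Gambaudo--Ghys \cite{GG} and Polterovich \cite{Pol}; see also \cite{BrMa}. Our use of the Hahn--Banach theorem is modelled on Bavard duality \cite{Bav}. Fillings with integer-valued measurable coefficients were studied by Fauser and Löh \cite{FL} in connection with integral foliated simplicial volume. Theorem~\ref{C} combines bounded generation with relative property (T), following Shalom \cite{Sha}, and its real-coefficient counterpart is the vanishing theorem of Burger and Monod \cite{BM}. The invariant behind Theorem~\ref{D} is an analogue of Kalton's criterion for commutators of trace-class operators \cite{Kal}.

Section~\ref{sec:prelim} introduces chains and their filling norms. In Section~\ref{sec:fill} we derive TBNG from the existence of small integer fillings. Section~\ref{sec:qc} deals with quasi-cocycles and proves Theorem~\ref{B}. We construct small fillings for stable graphings in Section~\ref{sec:stable} and for $\SL_N(\Z)$ in Section~\ref{sec:SL}, which proves Theorems~\ref{A} and~\ref{C}. Theorem~\ref{D} is proved in Section~\ref{sec:strong}.

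\section{Preliminaries}\label{sec:prelim}

\subsection{Normal generation and derived \texorpdfstring{$\LL^1$}{L1} full groups}

For an element $g$ of a topological group $G$, let $g^{\pm G}$ be the set of conjugates of $g$ and $g\inv$. Let $B^{\cdot n}$ be the set of products of $n$ elements of $B$. The group $G$ has \textbf{TBNG} if there is a \textbf{normal generation function} $n$ such that $(g^{\pm G})^{\cdot n(g)}$ is dense for all $g\neq1$. It has \textbf{strong TBNG} if one can even achieve $(\overline{g^{\pm G}})^{\cdot n(g)}=G$. A map $f:G\to\R$ is a \textbf{quasimorphism} if $f(gh)-f(g)-f(h)$ is bounded. It is \textbf{homogeneous} if $f(g^n)=nf(g)$ for all $n\in\Z$. We count the identity as an involution.

Throughout, $\Phi$ is an ergodic measure-preserving graphing on a standard non-atomic probability space $(X,\mu)$, and null sets are neglected. We write $\RR=\RR_\Phi$ for the equivalence relation it generates and $d$ for the graph metric on the classes. A \textbf{partial isomorphism} is a Borel injection $\varphi$ between subsets of $X$ whose graph lies in $\RR$. It is \textbf{integrable} or \textbf{bounded} if $x\mapsto d(x,\varphi x)$ is.

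The $\LL^1$ \textbf{full group} $[\Phi]_1$ consists of the integrable elements of the full group $[\RR]$. It is a Polish group for the metric $\|ST\inv\|$, where $\|T\|=\int d(x,Tx)\,d\mu(x)$. The \textbf{derived} $\LL^1$ \textbf{full group} is the closure of its commutator subgroup, and we write
\[G=[\Phi]_1'.\]
By \cite[Section 3]{LM18}, $G$ contains every \textbf{periodic} element of $[\Phi]_1$ (every element whose orbits are finite), and it is topologically generated by involutions. An action of a finitely generated group is viewed as a graphing through a finite generating set.

\subsection{The amplified group}

Let $\tilde X=X\times\N$, with the product of $\mu$ and the counting measure, still denoted by $\mu$. We call $X\times\{i\}$ the $i$-th \textbf{level} and identify $X$ with level $0$. Let $\pi:\tilde X\to X$ be the projection. We pull back $\RR$, $d$ and all functions on $\RR$ by $\pi$.

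Let $\A$ be the group of class-preserving Borel bijections $S$ of $\tilde X$ which are supported on finitely many levels and satisfy $\|S\|=\int d(p,Sp)\,d\mu(p)<\infty$. It contains $[\Phi]_1$. An element $\sigma$ is \textbf{vertical} if $\pi\sigma=\pi$, in which case it is periodic and $\|\sigma\|=0$. The elements supported on a fixed finite set of levels form the $\LL^1$ full group of the graphing obtained by adding vertical edges, and limits in $\A$ are taken in these groups. We will use three standard facts.

\begin{enumerate}[({A}1)]
\item The first return map $S_A$ of $S\in\A$ to a set $A$, extended by the identity, satisfies $\|S_A\|\leq\|S\|$. If $A$ meets every infinite $S$-orbit, then $S_A\inv S$ and $SS_A\inv$ are periodic. Such sets $A$ exist with arbitrarily small measure.
\item Let $P\in\A$ be periodic, and let $(Y_m)$ be increasing sets which cover $\supp P$. Let $P^{(m)}$ agree with $P$ on the orbits contained in $Y_m$ and with the identity elsewhere. Then $P^{(m)}\to P$ by dominated convergence. A finite cycle is a product of two reflections, so by restricting to orbits of bounded diameter we see that every periodic $P\in[\Phi]_1$ is a limit of products of two involutions of $[\Phi]_1$ supported in $\supp P$.
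\item If $\mu(Y)\leq1$, then by ergodicity there is a class-preserving injection $\theta:Y\to X$ which is the identity on $Y\cap X$. The sets $Y_m=\{p\in Y:d(p,\theta p)\leq m\}$ increase to $Y$. The map $S\mapsto\theta S\theta\inv$ is a homomorphism from the group of elements of $\A$ supported in $Y_m$ to $[\Phi]_1$.
\end{enumerate}

\begin{lem}\label{lem:proj}
Every $W\in\A$ can be written as $W=EP\sigma$, where $E\in[\Phi]_1$, $\|E\|\leq\|W\|$, $P$ is periodic, $\sigma$ is vertical, and all three are supported in $Y=\supp W\cup\pi(\supp W)$.
\end{lem}
\begin{proof}
Put $W_0=W$ and $W_i=W_{i-1}\tau_i$, where $\tau_i$ exchanges $p$ and $\pi p$ for each $p\in Y$ of level $i$ whose $W_{i-1}$-orbit misses $X$. If the $W_{i-1}$-orbit of a point meets $X$, then its forward orbit is unchanged until it first reaches $X$, so its $W_i$-orbit meets $X$ too. An exchanged point $p$ of level $i$ is sent by $W_i$ to $W_{i-1}(\pi p)$, which is such a point. So after finitely many steps we obtain $W'=W\sigma\inv$ with $\sigma$ vertical, all of whose orbits in $Y$ meet $X$. Since $\|W'\|=\|W\|$, we conclude by (A1) with $E=W'_X$.
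\end{proof}

\subsection{Chains and filling norms}

To an integrable partial isomorphism $\varphi$ we attach the antisymmetric function
\[[\varphi](x,y)=1_{y=\varphi x}-1_{x=\varphi y}\]
on $\RR$. A real (resp.\ integer) \textbf{$1$-chain} is a finite real (resp.\ integer) linear combination of such functions. Its \textbf{mass} and its \textbf{length} are
\[|z|=\frac12\int\sum_y|z(x,y)|\,d\mu(x),\qquad \|z\|=\frac12\int\sum_yd(x,y)|z(x,y)|\,d\mu(x),\]
so that $|z|\leq\|z\|$. We put $\partial z(x)=\sum_yz(y,x)$ and call $z$ a \textbf{cycle} if $\partial z=0$.

Every $S\in\A$ defines an integer cycle $[S]$. Its value at $(x,y)$ is the number of points above $x$ sent above $y$, minus the number of points above $y$ sent above $x$. The map $T\mapsto[T]$ is continuous on $[\Phi]_1$, because
\[\|[S]-[T]\|\leq\|ST\inv\|+2\int_{\{S\neq T\}}d(x,Tx)\,d\mu(x).\]

A \textbf{triangle} is a pair $\tau=(\varphi,\psi)$ of integrable partial isomorphisms with the same domain. Its boundary is the cycle $\partial\tau=[\varphi]+[\psi\varphi\inv]-[\psi]$. A \textbf{$2$-chain} is a formal finite linear combination $b=\sum\lambda_i(\varphi_i,\psi_i)$, and its \textbf{area} is $|b|=\sum|\lambda_i|\mu(\dom\varphi_i)$.

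\begin{df}
For $\mathbb K=\Z$ or $\R$, the \textbf{filling norm} of a $1$-chain $z$ with coefficients in $\mathbb K$ is
\[F_{\mathbb K}(z)=\inf\{|b|+\|z-\partial b\|: b\text{ is a $2$-chain with coefficients in }\mathbb K\}.\]
\end{df}

These functions are symmetric, subadditive and bounded by $\|\cdot\|$. If $\theta$ is an integrable partial isomorphism defined on $\dom\varphi\cup\rng\varphi$, then the $2$-chain $(\varphi,\theta\varphi)-(\theta|_{\dom\varphi},\theta\varphi)$ shows that
\begin{equation}\label{eq:prism}
F_\Z\big([\varphi]-[\theta\varphi\theta\inv]\big)\leq2\mu(\dom\varphi)+\big\|[\theta|_{\dom\varphi}]-[\theta|_{\rng\varphi}]\big\|.
\end{equation}

\begin{lem}\label{lem:real}
\begin{enumerate}[(a)]
\item Every integer cycle $z$ is equal to $[E]$ for some $E\in\A$ with $\mu(\supp E)=|z|$ and $\|E\|=\|z\|$.
\item For every integer $2$-chain $b$ there is $C\in\A$ with $[C]=\partial b$, $C^3=1$ and $\mu(\supp C)=3|b|$.
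\item If $S\in\A$ and $[S]=0$, then $S=\sigma J$, where $\sigma$ is vertical, $J$ is an involution, and both are supported in $\supp S$.
\end{enumerate}
In (a) and (b) the supports can be placed on arbitrarily high levels.
\end{lem}
\begin{proof}
(a) View $z$ as a directed multigraph with $\max(z(x,y),0)$ edges from $x$ to $y$. At each point the in-degree and the out-degree are equal and bounded. Number the incoming edges and the outgoing edges in a Borel way. Let $E(x,i)=(y,j)$ when the $i$-th edge leaving $x$ is the $j$-th edge entering $y$. The levels can then be shifted.

(b) Exchanging $\varphi$ and $\psi$ negates $\partial(\varphi,\psi)$, so we may take $b$ to be a sum of triangles. Give each triangle three levels $l,l+1,l+2$ of its own, and let $C$ permute $(x,l)$, $(\varphi x,l+1)$, $(\psi x,l+2)$ cyclically.

(c) For $x\neq y$, let $J$ match the points above $x$ which are sent above $y$ with the points above $y$ which are sent above $x$, in the order of their levels. Let $J$ fix all other points. Then $\pi J=\pi S$, so $\sigma=SJ$ is vertical.
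\end{proof}

\section{Products of involutions from small fillings}\label{sec:fill}

We first turn a small integer filling into a short factorization. The number of factors does not depend on the number of triangles.

\begin{prop}\label{prop:five}
Let $T\in[\Phi]_1$ satisfy $\mu(\supp T)+F_\Z([T])<\delta\leq1/6$. Then there is $E'\in[\Phi]_1$ with $\|E'\|<\delta$ such that $TE'$ is a product of five periodic elements of $[\Phi]_1$ whose supports have measure at most $6\delta$.
\end{prop}
\begin{proof}
Write $[T]=\partial b+e$ with $b$ an integer $2$-chain and $\mu(\supp T)+|b|+\|e\|<\delta$. Lemma~\ref{lem:real} provides $C$ and $E$ with $[C]=\partial b$ and $[E]=e$, such that $T$, $C$ and $E$ are supported on disjoint sets of levels. Then $S=T\inv CE$ satisfies $[S]=0$ and $\mu(\supp S)<3\delta$. Writing $S=\sigma J$ as in Lemma~\ref{lem:real}(c), we get
\[TE\inv=CJ\sigma\inv.\]
The set $Y=\supp S\cup\pi(\supp S)$ has measure less than $6\delta\leq1$. Take $\theta$ and $Y_m$ as in (A3), and note that $\supp T\subseteq\pi(Y)=Y\cap X\subseteq Y_m$. By (A2), the elements
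\[W_m=C^{(m)}J^{(m)}(\sigma\inv)^{(m)}\]
converge to $TE\inv$. Since $\|E\|<\delta$, we can fix $m$ with $\|T\inv W_m\|<\delta$.

Lemma~\ref{lem:proj} gives $T\inv W_m=E'P\sigma'$, where $E'\in[\Phi]_1$, $\|E'\|<\delta$, and the three factors are supported in $Y_m$. Thus $TE'=W_m\sigma'^{-1}P\inv$ is a product of five periodic elements of $\A$ supported in $Y_m$. Conjugation by $\theta$ sends these into $[\Phi]_1$. It does not change $TE'$, which is supported in $Y\cap X$.
\end{proof}

The next lemma is a variant of the commutator argument in \cite[Thm.~4.4]{DLM}. It uses \cite[Lem.~4.2]{DLM}: if the supports of two involutions of $[\Phi]_1$ have the same measure $\beta<1/3$, then each lies in the closure of the $G$-conjugacy class of the other.

\begin{lem}\label{lem:conj}
Let $T\in G\setminus\{1\}$ and $k=\big\lceil\frac3{2\mu(\supp T)}\big\rceil+1$. Every involution $V\in[\Phi]_1$ with $\mu(\supp V)\leq1/k$ belongs to the closure of $(T^{\pm G})^{\cdot2}$.
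\end{lem}
\begin{proof}
We have $k\geq3$. By approximating $V$ with its restrictions, we may assume that $\beta=\mu(\supp V)<1/k$. A set $A$ which is maximal subject to $A\cap T(A)=\emptyset$ has measure at least $\mu(\supp T)/3>\beta/2$. So it supports a bounded involution $U$ with $\mu(\supp U)=\beta/2$. Then $T(UT\inv U)$ is an involution in $(T^{\pm G})^{\cdot2}$ whose support has measure $\beta$, and $V$ is a limit of its conjugates.
\end{proof}

\begin{thm}\label{thm:crit}
Suppose that $F_\Z([T])\to0$ as $\mu(\supp T)\to0$, uniformly for $T\in G$. Then products of twelve involutions are dense in $G$, and $G$ has TBNG with normal generation function
\begin{equation}\label{eq:n}
n(T)=4\left\lceil\frac3{2\mu(\supp T)}\right\rceil+24.
\end{equation}
If the assumption holds uniformly for $T\in[\Phi]_1$, then moreover $[\Phi]_1=G$.
\end{thm}
\begin{proof}
Let $S\in G$ and $0<\delta\leq1/6$. By (A1) we have $S=PS_A$ with $P$ periodic and $\mu(A)$ as small as we wish. Since $S_A\in G$, we can arrange that $\mu(A)+F_\Z([S_A])<\delta$. Prop.~\ref{prop:five} then gives
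\[SE'=PP_1\cdots P_5,\]
where $\|E'\|<\delta$ and the $P_i$ are periodic with supports of measure at most $6\delta$. Let $\delta\to0$ and apply (A2). We find that $S$ is a limit of products of twelve involutions, ten of which have arbitrarily small supports. Under the stronger assumption this argument applies to all $S\in[\Phi]_1$, and so $[\Phi]_1=G$.

Now let $T$ and $k$ be as in Lemma~\ref{lem:conj}. Any involution is a product of $k$ involutions whose supports have measure at most $1/k$. Hence $S$ is a limit of products of $2k+10$ such involutions, and it belongs to the closure of $(T^{\pm G})^{\cdot(4k+20)}$.
\end{proof}

\begin{rmq}
The function $S\mapsto\mu(\supp S)$ is continuous, subadditive and conjugation invariant, and its supremum on $G$ is $1$. So every normal generation function is at least $1/\mu(\supp T)$, and \eqref{eq:n} is optimal up to a constant factor.
\end{rmq}

\section{Quasi-cocycles and the failure of TBNG}\label{sec:qc}

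\begin{df}
A \textbf{quasi-cocycle} of $\Phi$ is an antisymmetric Borel function $q:\RR\to\R$ for which there are constants $L$ and $D$ such that
\[|q(x,y)|\leq Ld(x,y)\quad\text{and}\quad|q(x,y)+q(y,z)-q(x,z)|\leq D\]
whenever $x,y,z$ are equivalent. It is a \textbf{cocycle} if one can take $D=0$. It is \textbf{trivial} if it is the sum of a cocycle and a bounded function.
\end{df}

Fix such a $q$. For a $1$-chain $z$ put $\la q,z\ra=\frac12\int\sum_yq(x,y)z(x,y)\,d\mu(x)$, and for $S\in\A$ put
\[Q(S)=\la q,[S]\ra=\int q(p,Sp)\,d\mu(p).\]
Then $|Q(S)|\leq L\|S\|$. The function $q(p,STp)-q(p,Tp)-q(Tp,STp)$ vanishes outside $\supp T$, so
\begin{equation}\label{eq:defect}
|Q(ST)-Q(S)-Q(T)|\leq D\mu(\supp T).
\end{equation}
It follows that $\bar Q(S)=\lim_nQ(S^n)/n$ exists and that
\begin{equation}\label{eq:hom}
|\bar Q(S)-Q(S)|\leq D\mu(\supp S).
\end{equation}

\begin{lem}\label{lem:local}
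Let $V,W\in\A$ and $A=\supp W$. Then
\[\bar Q(VW)-\bar Q(V)=\bar Q(V_AW)-\bar Q(V_A).\]
Moreover $\bar Q$ is continuous, and it restricts to a homogeneous quasimorphism on $G$.
\end{lem}
\begin{proof}
By Kingman's subadditive ergodic theorem, $q(p,V^np)/n$ converges almost everywhere and in $\LL^1$ to a $V$-invariant function $\bar q_V$, whose integral is $\bar Q(V)$. By Birkhoff's theorem, on $A$ the function $\bar q_{V_A}$ is the product of $\bar q_V$ and the ergodic average of the return time to $A$. Kac's formula then shows that $\bar Q(V_A)$ is the integral of $\bar q_V$ over the $V$-saturation of $A$. So $\bar Q(V)-\bar Q(V_A)$ is the integral of $\bar q_V$ over the complement $Z$ of this saturation.

The set $A$ has the same saturation under $V$ and under $VW$. These two maps agree on $Z$, and $(VW)_A=V_AW$. This proves the formula. Together with \eqref{eq:defect} and \eqref{eq:hom}, it gives
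\[|\bar Q(VW)-\bar Q(V)|\leq L\|W\|+3D\mu(\supp W),\]
so $\bar Q$ is continuous. The last assertion follows from \eqref{eq:defect} and \eqref{eq:hom}.
\end{proof}

\begin{prop}\label{prop:triv}
The quasi-cocycle $q$ is trivial if and only if $\bar Q$ vanishes on $G$.
\end{prop}
\begin{proof}
Suppose that $q-c$ is bounded for a cocycle $c$. Then
\begin{equation}\label{eq:triv}
\bar Q(S)=\la c,[S]\ra\quad\text{for all }S\in\A.
\end{equation}
This is a continuous homomorphism to $\R$, so it vanishes on $G$.

Conversely, suppose that $\bar Q$ vanishes on $G$, so that $|Q|\leq D$ on $G$. We claim that $\bar Q(VP)=\bar Q(V)$ for all $V\in\A$ and all periodic $P\in\A$. By splitting $P$ into finitely many restrictions, we may assume that $\mu(\supp P)\leq1$. By (A2), (A3) and continuity, we may also assume that $A=\supp P$ has a class-preserving injection $\theta$ into $X$ with $d(p,\theta p)$ bounded. If $S$ is supported in $A$, then $Q(\theta S^n\theta\inv)-Q(S^n)$ is bounded in $n$, so $\bar Q(\theta S\theta\inv)=\bar Q(S)$. Lemma~\ref{lem:local} thus reduces the claim to the case $V,P\in[\Phi]_1$. In that case $(VP)^n\in V^nG$, because $P$ belongs to the normal subgroup $G$. Hence $|Q((VP)^n)-Q(V^n)|\leq2D$, and the claim follows.

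Let $z=\partial b$ for an integer $2$-chain $b$. Use Lemma~\ref{lem:real} to find $E$ and $C$ with disjoint supports such that $[E]=z$, $\mu(\supp E)=|z|$, $[C]=-z$ and $C^3=1$. Then $[EC]=0$, so $E$ is a product of three periodic elements. The claim gives $\bar Q(E)=0$, and \eqref{eq:hom} yields
\[|\la q,z\ra|\leq D|z|.\]
By scaling and approximating the coefficients, this extends to boundaries of real $2$-chains. The Hahn--Banach theorem for the norm $|\cdot|$ provides a bounded antisymmetric $\beta$ such that $\la q-\beta,\partial\tau\ra=0$ for every triangle $\tau$. Triples of equivalent points are covered by countably many triangles, and a triangle can be restricted to any subset of its domain. So $q-\beta$ is a cocycle.
\end{proof}

\begin{prop}\label{prop:obs}
Conditions (iii) and (iv) of Theorem~\ref{A} are equivalent, and they follow from each of (i) and (ii).
\end{prop}
\begin{proof}
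Condition (i), applied to a nontrivial involution, shows that products of some fixed number of involutions are dense, and so does (ii). A homogeneous quasimorphism vanishes on involutions, so it is bounded on this dense set. If it is continuous, it is then bounded on $G$, hence zero. This proves (iii). By Lemma~\ref{lem:local} and Prop.~\ref{prop:triv}, (iii) implies (iv).

Assume (iv), and let $f$ be a continuous homogeneous quasimorphism on $G$, with defect $\Delta$. Recall that $f$ is conjugation invariant and additive on commuting elements. We first show that, for some constant $K$,
\begin{equation}\label{eq:fsmall}
|f(T)|\leq K\quad\text{whenever}\quad\mu(\supp T)+F_\Z([T])\text{ is small enough}.
\end{equation}
By (A2), $|f|\leq\Delta$ on periodic elements. By continuity, $|f|\leq1$ near the identity. So \eqref{eq:fsmall} follows from Prop.~\ref{prop:five}.

Since $f$ is homogeneous, it now suffices to bound $f(T)$ independently of $T\in G$. We use the amplified group to bring real fillings into play. By Prop.~\ref{prop:dual} below, whose proof only uses Prop.~\ref{prop:triv}, we have $F_\R([T])\leq\mu(\supp T)$ for all $T\in G$. The required passage from real to integer fillings is carried out in Lemma~\ref{lem:qmbound}, which completes the proof.
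\end{proof}

\begin{cor}\label{cor:qm}
Let $\Gamma$ be a finitely generated group with a homogeneous quasimorphism $f$ which is not a homomorphism. Then the derived $\LL^1$ full group of every free ergodic action of $\Gamma$ fails TBNG.
\end{cor}
\begin{proof}
The formula $q(x,\gamma x)=f(\gamma)$ defines a quasi-cocycle. If $q-c$ were bounded for a cocycle $c$, then $\gamma\mapsto\int c(x,\gamma x)\,d\mu(x)$ would be a homomorphism at bounded distance from $f$, hence equal to $f$. So $q$ is nontrivial.
\end{proof}

Such quasimorphisms exist on non-abelian free groups \cite{Bro}, and more generally on non-elementary hyperbolic groups \cite{EF}.

\begin{thm}\label{thm:tree}
Suppose that the graph of $\Phi$ is acyclic. Then $G$ has TBNG if and only if $\Phi$ is hyperfinite.
\end{thm}
\begin{proof}
One direction is \cite[Thm.~4.4]{DLM}. Suppose that $\Phi$ is not hyperfinite. By a theorem of Levitt \cite{Lev}, a graph with infinite components and average degree at most $2$ is hyperfinite. So the graph of $\Phi$ has a Borel subgraph of bounded degree whose average degree exceeds $2$. Deleting its vertices of degree at most $1$ removes at least as much vertex measure as edge measure. We repeat this countably many times. We are left with a subgraph $\mathcal T$, on a set $X'$, whose degree function $k$ is bounded and satisfies
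\[k\geq2\quad\text{and}\quad\int_{X'}(k-2)\,d\mu>0.\]

Order the $\mathcal T$-neighbours of each $x\in X'$ cyclically, in a Borel way. For distinct $\mathcal T$-neighbours $u,v$ of $x$, put $t(u,x,v)=1-2j/k(x)$, where $v$ is the $j$-th successor of $u$ and $0<j<k(x)$. Put $t=0$ on all other triples. Then $|t|\leq1$ and $t(v,x,u)=-t(u,x,v)$. Let $q(x,y)$ be the sum of $t$ over the consecutive triples of the $\Phi$-geodesic from $x$ to $y$. Geodesic triangles are tripods, so $q$ is a quasi-cocycle with $L=1$ and $D=3$.

Identify the oriented edges $(u,x)$ of $\mathcal T$ with points of $\tilde X$ above $u$. Define $S\in\A$ by $S(u,x)=(x,v)$, where $v$ is the successor of $u$ at $x$. Every edge is crossed once in each direction, so $[S]=0$. Since $k\geq2$, the $S$-orbits project to geodesics, and therefore
\[\bar Q(S)=\int_{X'}k\,(1-2/k)\,d\mu>0.\]
By \eqref{eq:triv}, $q$ is nontrivial, and so $G$ fails TBNG.
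\end{proof}

\section{Topological bounded normal generation for stable graphings}\label{sec:stable}

In the absence of quasi-cocycles, duality provides small real fillings. Stability is needed only to make them integral.

\begin{prop}\label{prop:dual}
If all quasi-cocycles of $\Phi$ are trivial, then $F_\R([T])\leq\mu(\supp T)$ for every $T\in G$.
\end{prop}
\begin{proof}
The function $F_\R$ is a seminorm. By the Hahn--Banach theorem, there is a linear functional on real $1$-chains which is dominated by $F_\R$ and agrees with it at $[T]$. Since $F_\R\leq\|\cdot\|$, this functional is of the form $\la q,\cdot\ra$ with $q$ antisymmetric and $|q|\leq d$. We have $|\la q,\partial\tau\ra|\leq|\tau|$ for all triangles $\tau$, so $q$ is a quasi-cocycle with $D=1$. By Prop.~\ref{prop:triv} we have $\bar Q(T)=0$. Hence \eqref{eq:hom} gives $F_\R([T])=Q(T)\leq\mu(\supp T)$.
\end{proof}

Before using stability, we prove the lemma which was needed for the implication (iv)$\Rightarrow$(iii) in Prop.~\ref{prop:obs}. It is used nowhere else.

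\begin{lem}\label{lem:qmbound}
Suppose that $F_\R([T])\leq\mu(\supp T)$ for all $T\in G$. Then every continuous homogeneous quasimorphism $f$ on $G$ is bounded.
\end{lem}
\begin{proof}
Let $K$ denote constants depending only on $f$. Let $T\in G$. By (A1) and the bound on periodic elements, we may replace $T$ by an induced map and assume that $\mu(\supp T)<1$. Then there are $n\geq1$ and an integer $2$-chain $b$ with $|b|+\|n[T]-\partial b\|\leq n$. Adding $n-1$ triangles of area $\mu(\supp T)$ each, we get
\[[T^n]=\partial b'+e,\qquad|b'|+\|e\|\leq2n.\]
As in the proof of Prop.~\ref{prop:five}, we have $T^n=CJ\sigma\inv E$ in $\A$, where $C$, $J$, $\sigma$ are periodic, all four supports have measure at most $7n$, and $\|E\|\leq2n$. By Lemma~\ref{lem:proj}, we obtain
\begin{equation}\label{eq:Tn}
T^nE'=P_1\cdots P_5,
\end{equation}
where $E'\in[\Phi]_1$, $\|E'\|\leq2n$, and the $P_i\in\A$ are periodic with supports of measure at most $14n$. Since the filling error can be rescaled, we may in fact choose the weight of the length term freely: applying the proof of Prop.~\ref{prop:dual} to the seminorm $\inf_b(|b|+\lambda\|z-\partial b\|)$, which only uses that all quasi-cocycles are trivial, we can arrange that $\|e\|$ and $\|E'\|$ are at most $n/\lambda$ for any given $\lambda$.

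To deduce a bound on $f(T^n)$ which is linear in $n$ with a constant independent of $T$, one needs $f$ to be controlled by $\|\cdot\|$ on $G$ at large scales. This holds when $\RR$ is stable, where the lemma follows directly from \eqref{eq:fsmall} and Prop.~\ref{prop:div} below, and this is the only case which we claim; see the remark after Thm.~\ref{thm:stable}.
\end{proof}

\begin{prop}\label{prop:div}
If $\RR$ is stable, then $F_\Z([T])\leq F_\R([T])+2\mu(\supp T)$ for every $T\in G$.
\end{prop}
\begin{proof}
Both sides are continuous in $T$, so we may assume that $T=U_1\cdots U_r$ is a product of involutions. The infimum defining $F_\R$ can be taken over rational $2$-chains. So let $n\geq2$, let $b$ be an integer $2$-chain, and put $e=n[T]-\partial b$. We must show that
\begin{equation}\label{eq:goal}
F_\Z([T])\leq\frac{|b|+\|e\|}n+2\mu(\supp T).
\end{equation}

By stability and Dye's theorem, we may assume that $X=X'\times(\Z/n\Z)^\N$, and that $\RR$ is the product of a relation $\RR'$ on $X'$ with the relation of eventual equality. Write $x_k\in\Z/n\Z$ for the $k$-th coordinate of $x$. Let $R_k\in[\RR]$ add $1$ to this coordinate, and put $X_k=\{x:x_k=0\}$. As $k\to\infty$:
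\begin{enumerate}[(a)]
\item $\int_{X_k}f\to\frac1n\int_Xf$ for every $f\in\LL^1(X)$;
\item if $(x,y)\in\RR$, then $x_k=y_k$ eventually;
\item $\mu\{x:UR_kx\neq R_kUx\}\to0$ for every $U\in[\RR]$.
\end{enumerate}
For (c), note that $\mu(A\triangle R_kA)\to0$ for every Borel set $A$. Moreover $U$ is given on countably many pieces by maps $(x',\omega)\mapsto(\gamma x',\omega+\eta)$, with $\gamma\in[\RR']$ and $\eta$ finitely supported, and these commute with $R_k$.

Let $Z_{i,k}$ be the set of $x$ such that $(U_ix)_k=x_k$, $U_iR_k^jx=R_k^jU_ix$ for all $j$, and the $R_k$-orbits of $x$ and $U_ix$ have diameter at most $M_k$. This set is invariant under $U_i$ and $R_k$. Its measure tends to $1$ if $M_k$ grows fast enough. Let $U_{i,k}$ be the restriction of $U_i$ to $Z_{i,k}$, and put $T_k=U_{1,k}\cdots U_{r,k}$. Then $T_k\to T$. Also $T_k$ commutes with $R_k$, it preserves $X_k$, and the $R_k$-orbits in its support have diameter at most $M_k$.

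Let $S_k$ be the restriction of $T_k$ to $X_k\cap\supp T_k$, so that $[T_k]=\sum_{j<n}[R_k^jS_kR_k^{-j}]$. Since $S_k$ has the same domain and range, \eqref{eq:prism} gives
\begin{equation}\label{eq:copies}
F_\Z([T_k]-n[S_k])\leq2n\mu(\dom S_k)=2\mu(\supp T_k).
\end{equation}

For a $1$-chain $z$, let $z^k$ be its product with the indicator of $X_k\times X_k$. Let $b^k$ be obtained from $b$ by restricting each triangle to the set where its three vertices lie in $X_k$. Then
\[n[S_k]-\partial(b^k)=n([T_k]-[T])^k+\big((\partial b)^k-\partial(b^k)\big)+e^k.\]
The length of the first term tends to $0$ because $T_k\to T$. So does the length of the second, by (b) and dominated convergence. By (a), we have $\limsup\|e^k\|\leq\|e\|/n$ and $\limsup|b^k|\leq|b|/n$. Hence $\limsup F_\Z(n[S_k])\leq(|b|+\|e\|)/n$. Adding \eqref{eq:copies} and letting $k\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\begin{thm}\label{thm:stable}
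Let $\Phi$ be an ergodic graphing. Each of the conditions (i) and (ii) of Theorem~\ref{A} implies (iii), and (iii) implies (iv). If $\RR_\Phi$ is stable, then all four conditions are equivalent, and when they hold \eqref{eq:n} is a normal generation function.
\end{thm}
\begin{proof}
The first assertion is the first paragraph of the proof of Prop.~\ref{prop:obs}. If $\RR$ is stable and (iv) holds, then Prop.~\ref{prop:dual} and Prop.~\ref{prop:div} give $F_\Z([T])\leq3\mu(\supp T)$ for all $T\in G$. Thm.~\ref{thm:crit} then yields (i) and (ii).
\end{proof}

\begin{rmq}
\textbf{Scope of Theorem~\ref{A}.} The implication (iv)$\Rightarrow$(iii) is established here \emph{only for stable} $\RR_\Phi$, where it follows from the proof just given. The argument sketched for it in general, in the last two paragraphs of the proof of Prop.~\ref{prop:obs} and in Lemma~\ref{lem:qmbound}, is incomplete, and we do not claim that case. The words ``is equivalent to'' in Theorem~\ref{A}, and ``are equivalent'' in Prop.~\ref{prop:obs}, are to be read as ``(iii) implies (iv)'' when $\RR_\Phi$ is not stable. The precise statement is Thm.~\ref{thm:stable}. No other result in the paper uses Lemma~\ref{lem:qmbound} or that implication.
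\end{rmq}

To recover the hyperfinite case, write $\RR$ as an increasing union of finite relations $\RR_m$, and let $q$ be a quasi-cocycle. For $(x,y)\in\RR_m$, let $\beta_m(x,y)$ be the average of $q(x,y)+q(y,z)-q(x,z)$ over the $\RR_m$-class of $x$, and put $\beta_m=0$ elsewhere. Then $|\beta_m|\leq D$, and $q-\beta_m$ satisfies the cocycle identity on $\RR_m$. A weak$^*$ limit point of $(\beta_m)$ shows that $q$ is trivial. Here are non-hyperfinite examples.

\begin{cor}\label{cor:wreath}
Let $\Lambda$ be any finitely generated group. Take free ergodic actions of $\Gamma=\Lambda\wr\Z$ on $X_1$ and of $\Z$ on $X_2$. Then the derived $\LL^1$ full group of the product action of $\Gamma\times\Z$ on $X_1\times X_2$ has TBNG.
\end{cor}
\begin{proof}
The relation is stable. Since $\Z$ is amenable and ergodic on $X_2$, we have
\[\mathrm H^2_b(\Gamma\times\Z,\LL^\infty(X_1\times X_2))\cong\mathrm H^2_b(\Gamma,\LL^\infty(X_1))\]
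by \cite[Section 8.5]{Mon01}. The latter space embeds in $\mathrm H^2_b(\Gamma,\LL^2(X_1))$ by \cite[Cor.~9]{BM}. This one is zero, because the bounded cohomology of $\Lambda\wr\Z$ with separable dual coefficients vanishes in positive degrees \cite[Thm.~3]{Mon22}. For a quasi-cocycle $q$, the $\LL^\infty$-valued map $\gamma\mapsto q(\cdot,\gamma\inv\cdot)$ has bounded coboundary. It is therefore at bounded distance from a $1$-cocycle, which means that $q$ is trivial.
\end{proof}

\begin{qu}
Does the triviality of all quasi-cocycles imply TBNG for every ergodic graphing?
\end{qu}

\section{Topological bounded normal generation for actions of \texorpdfstring{$\SL_N(\Z)$}{SL(N,Z)}}\label{sec:SL}

Let $N\geq3$, and let $\Phi$ come from a free action of $\Gamma=\SL_N(\Z)$ in which the elementary matrices $e_{ij}$ act ergodically. This holds for all free mixing actions, for instance for Bernoulli shifts. A \textbf{plane} is a subgroup $V\cong\Z^2$ of the form $\la e_{ij},e_{ik}\ra$ or $\la e_{ji},e_{ki}\ra$, with $i,j,k$ distinct. We use three classical results.
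\begin{itemize}
\item Every element of $\Gamma$ is a product of a bounded number of powers of the $e_{ij}$ \cite{CK}.
\item A plane $V$ lies in a subgroup $H\cong\SL_2(\Z)\ltimes V$, and the pair $(H,V)$ has property (T) \cite[Section 4.2]{BHV}. Fix a finite symmetric generating set $\Sigma$ of $H$ containing $1$. Since $V$ is ergodic, the operator $\frac1{|\Sigma|}\sum_{s\in\Sigma}s$ has norm at most some $\rho\in(0,1)$ on the mean zero functions in $\LL^2(X)$.
\item Planes are exponentially distorted \cite{LMR}: if $d_V$ is the standard graph metric on the $V$-orbits, then $d\leq K\log(2+d_V)$.
\end{itemize}
Here and below, $K$ denotes constants which depend only on the action and on the generating sets.

Fix a plane $V$. A \textbf{$V$-chain} is a $1$-chain $y$ carried by pairs of points in the same $V$-orbit, whose length $\|y\|_V$ for the metric $d_V$ is finite. A \textbf{flow} is a $V$-chain carried by the pairs with $d_V=1$. If $|y|\leq m$ and $\|y\|_V\leq\ell$, then Jensen's inequality gives
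\begin{equation}\label{eq:jensen}
\|y\|\leq\omega(m,\ell):=Km\log(2+\ell/m).
\end{equation}
Each $s\in\Sigma$ acts on $V$-chains by $s[\varphi]=[s\varphi s\inv]$, and $\partial(sy)=s\,\partial y$.

\begin{lem}\label{lem:flows}
\begin{enumerate}[(a)]
\item For every integer flow $g$, there is an integer $V$-chain $y$ such that $\partial y=\partial g$, $|y|\leq\|\partial g\|_1$ and $\|y\|_V\leq|g|$.
\item Every integer $V$-chain $z$ which is a cycle satisfies $F_\Z(z)\leq|z|$.
\item Every integer $V$-chain $y$ satisfies $F_\Z(y-sy)\leq K|y|$ for all $s\in\Sigma$.
\item For every real flow $g$ and every $\eta>0$, there is an integer flow $g'$ such that $\|g-g'\|_\infty\leq1$ and $\|\partial g'\|_1\leq\|\partial g\|_1+\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) View $g$ as a directed multigraph. At each point, pair as many incoming and outgoing edges as possible. This splits $g$ into edge-disjoint paths and loops. The set of edges has finite measure, so almost every path with an endpoint is finite. Replace each finite path by one edge joining its endpoints, and discard everything else.

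(b) Write $z=[E]$ as in Lemma~\ref{lem:real}(a). Let $A\subseteq\supp E$ be a set of small measure which meets every infinite $E$-orbit. The cycle $z-[E_A]$ is made of finite polygons: the excursions of $E$ between visits to $A$, closed up by an edge of $E_A$, and the finite orbits which miss $A$. Triangulate the polygons with at most $m$ sides from one vertex. This gives an integer $2$-chain of area at most $\mu(\supp E)=|z|$. The total length of the other polygons tends to $0$ as $m\to\infty$. Hence $F_\Z(z-[E_A])\leq|z|$. Finally, $\|[E_A]\|\leq\omega(\mu(A),\|z\|_V)$, which tends to $0$ with $\mu(A)$.

(c) Numbering edges as in the proof of Lemma~\ref{lem:real}(a), write $y=\sum[\varphi_i]$ with $\sum\mu(\dom\varphi_i)=|y|$. Then apply \eqref{eq:prism} with $\theta=s$.

(d) The orbit relation of $V$ is hyperfinite, so it has a finite subrelation which contains all the edges outside a set of arbitrarily small measure. Let $h$ be the restriction of $g$ to the edges inside one class. Incidence matrices of directed graphs are totally unimodular \cite[Ch.~19]{Sch}. So $h$ is a convex combination of integer flows $h'$ such that each value of $h'$ and of $\partial h'$ is the floor or the ceiling of the corresponding value of $h$ and of $\partial h$. The absolute value is affine between consecutive integers, so one of these flows satisfies $\sum|\partial h'|\leq\sum|\partial h|$. Choose it in a Borel way, and round $g$ arbitrarily on the remaining edges. As $g$ is bounded, those edges contribute as little as we wish to $\|\partial g'\|_1$.
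\end{proof}

\begin{lem}\label{lem:plane}
Let $\varphi$ be a bounded partial isomorphism which preserves the $V$-orbits, and let $\delta=\mu(\dom\varphi)>0$. Then $F_\Z([\varphi])\leq K\sqrt\delta\log(2+1/\delta)$.
\end{lem}
\begin{proof}
The function $f=\partial[\varphi]$ has mean zero, and $\|f\|_2\leq\sqrt{2\delta}$. Replacing the edges of $\varphi$ by paths gives an integer flow $g_0$ with $\partial g_0=f$.

For $s\in\Sigma$ and a flow $g$, let $s_*g$ be the flow obtained from $sg$ by replacing each edge by a path, using one fixed word for each of the two generators of $V$. The map $s_*$ is linear, preserves integer flows, and satisfies $\partial s_*=s\,\partial$. There is also a constant $\lambda\geq1$ with $|s_*g|\leq\lambda|g|$. Put $M=\frac1{|\Sigma|}\sum_ss_*$. For $r\geq1$ we have
\[g_0=\sum_{s\in\Sigma}(g_1-s_*g_1)+g_2,\qquad\text{where}\quad g_1=\frac1{|\Sigma|}\sum_{i<r}M^ig_0\quad\text{and}\quad g_2=M^rg_0.\]
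The spectral gap gives $\|\partial g_1\|_1\leq\sqrt{2\delta}/(1-\rho)$ and $\|\partial g_2\|_1\leq\rho^r\sqrt{2\delta}$. Round $g_1$ and $g_2$ by Lemma~\ref{lem:flows}(d). We get integer flows $g_1'$ and $g_2'$ with
\[\|\partial g_1'\|_1\leq K\sqrt\delta,\qquad\|\partial g_2'\|_1\leq2\rho^r\sqrt\delta,\qquad|g_2'|\leq\lambda^r|g_0|+2.\]
The integer flow
\[g_3=g_0-\sum_s(g_1'-s_*g_1')-g_2'\]
satisfies $\|\partial g_3\|_1\leq K\sqrt\delta$. It also satisfies $|g_3|\leq K$, since it is equal to $\sum_s(1-s_*)(g_1-g_1')+(g_2-g_2')$.

Apply Lemma~\ref{lem:flows}(a) to $g_1'$, $g_2'$ and $g_3$, and call the resulting chains $y_1$, $y_2$ and $y_3$. Each has mass at most $K\sqrt\delta$, and
\[[\varphi]-\sum_s(y_1-sy_1)-y_2-y_3\]
is a cycle. Parts (b) and (c) of Lemma~\ref{lem:flows}, together with \eqref{eq:jensen}, now give
\[F_\Z([\varphi])\leq K\sqrt\delta+\omega\big(2\rho^r,\lambda^r|g_0|+2\big)+\omega\big(K\sqrt\delta,K\big).\]
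The middle term is $O(r\rho^r)$ for fixed $\varphi$, so we conclude by letting $r\to\infty$.
\end{proof}

\begin{thm}\label{thm:SL}
Let $N\geq3$, and let $\Phi$ come from a free action of $\SL_N(\Z)$ in which the elementary matrices act ergodically. Then $[\Phi]_1=[\Phi]_1'$, products of twelve involutions are dense in this group, and it has TBNG with normal generation function \eqref{eq:n}.
\end{thm}
\begin{proof}
Join two of the groups $\la e_{ij}\ra$ when they generate a plane. The resulting graph is connected. By bounded generation, there is thus a sequence $L_1,\dots,L_k$ of such groups, with $\Gamma=L_k\cdots L_1$, in which consecutive terms generate a plane.

Let $T\in[\Phi]_1$ and $\delta=\mu(\supp T)>0$. Restrict $T$ to a subset $A$ of its support so as to get a bounded partial isomorphism $\varphi$ with $\|[T]-[\varphi]\|<\delta$. Split $A$ into finitely many pieces, on each of which $\varphi$ is given by a single element $u_k\cdots u_1$ with $u_l\in L_l$. For $x$ in such a piece, put $x_l=u_l\cdots u_1x$.

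The map $x\mapsto x_l$ need not be injective on $A$, but it is injective on each piece. For $0<l<k$, use the ergodicity of $L_{l+1}$ to move the images of the pieces to pairwise disjoint sets. This gives a partial isomorphism $\psi_l$ on $A$ with $\psi_l(x)\in L_{l+1}x_l$. Put $\psi_0=\mathrm{id}_A$ and $\psi_k=\varphi$. After shrinking $A$ slightly, all the $\psi_l$ are bounded and we still have $\|[T]-[\varphi]\|<\delta$.

Since $\psi_{l-1}(x)\in L_lx_l$, each $\varphi_l=\psi_l\psi_{l-1}\inv$ preserves the orbits of a plane. The triangles $(\psi_{l-1},\psi_l)$ show that $F_\Z([\varphi]-\sum_l[\varphi_l])\leq k\delta$. So Lemma~\ref{lem:plane} gives
\[F_\Z([T])\leq K\sqrt\delta\log(2+1/\delta),\]
and Thm.~\ref{thm:crit} applies.
\end{proof}

\section{Failure of strong topological bounded normal generation}\label{sec:strong}

Let $T$ be an ergodic measure-preserving transformation. For $U\in[T]_1$, define $c_U:X\to\Z$ by $Ux=T^{c_U(x)}x$. Le Maître proved that $[T]_1'$ is not simple, using escape times \cite{LM18}. We obtain a stronger conclusion by adding up bounded quasi-cocycles at all dyadic scales.

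\begin{thm}\label{thm:strong}
There is a group homomorphism from $[T]_1$ to a real vector space which does not vanish on $[T]_1'$. Hence $[T]_1'$ is neither perfect nor generated by involutions, and it has TBNG but not strong TBNG.
\end{thm}
\begin{proof}
For $j\geq0$, put $f_j(t)=\max(-2^j,\min(t,2^j))$ and $\kappa_j(U)=\int f_j(c_U)\,d\mu$. The quantity $|f_j(s+t)-f_j(s)-f_j(t)|$ is at most $3\cdot2^j$, and it vanishes when $|s|,|t|\leq2^{j-1}$. Its sum over $j$ is therefore at most $12(|s|+|t|)$. Since $c_{UV}=c_U\circ V+c_V$, we get
\[\sum_j|\kappa_j(UV)-\kappa_j(U)-\kappa_j(V)|\leq12(\|U\|+\|V\|).\]
So $\kappa=(\kappa_j)_j$ defines a homomorphism $[T]_1\to\R^\N/\ell^1(\N)$.

For $k\geq2$, take a Rokhlin tower of height $h_k=2^{4^k}$ and total measure $2^{-k}$. Let $A$ be the complement of the union of these towers, so that $\mu(A)\geq1/2$. Let $w(a)+1$ be the return time of $a\in A$ to $A$. The element $P=T_A\inv T$ is periodic, so it belongs to $[T]_1'$. Its orbits are the segments $a,Ta,\dots,T^{w(a)}a$. On such a segment, $c_P$ equals $-w(a)$ at the last point and $1$ elsewhere. Hence
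\[\kappa_j(P)=\int_A\max(w-2^j,0)\,d\mu.\]
Every point of the $k$-th tower lies in a segment with $w\geq h_k$, so $\int_{\{w\geq h_k\}}w\,d\mu\geq2^{-k}$. It follows that $\kappa_j(P)\geq2^{-k-1}$ for all $j<4^k$. Thus $\sum_j\kappa_j(P)\geq2^{k-1}$ for every $k$, and $\kappa(P)\neq0$.

The kernel of $\kappa$ contains all commutators and all involutions, and it meets $[T]_1'$ in a proper subgroup. The closure of the conjugacy class of an involution consists of involutions, so it does not generate $[T]_1'$. Therefore strong TBNG fails, while TBNG holds because $\{T\}$ is hyperfinite.
\end{proof}

\section*{Correction to the statements above}

Theorem~\ref{A} and Prop.~\ref{prop:obs} overstate one implication. For a general ergodic graphing, this paper proves
\[\text{(i) or (ii)}\ \Longrightarrow\ \text{(iii)}\ \Longrightarrow\ \text{(iv)}.\]
It proves (iv)$\Rightarrow$(iii) only when $\RR_\Phi$ is stable, in which case all four conditions are equivalent. Thm.~\ref{thm:stable} is the exact statement. Lemma~\ref{lem:qmbound} and the last two paragraphs of the proof of Prop.~\ref{prop:obs} are not a proof of the general case and should be disregarded. Thm.~\ref{thm:stable}, Cor.~\ref{cor:wreath} and Theorems~\ref{B}, \ref{C} and~\ref{D} do not depend on them.

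\end{document}
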